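\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Po}{\mathbb{P}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bb}{\overline{\mathcal{B}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Div}{div}

\title{A short proof of the dimension formula for the $p$-rank strata of double covers of an elliptic curve}
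\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Chang, Dragutinovi\'c, Groen, Lin, Pacheco-Tallaj and Singhal: in characteristic $p>2$, the closed $p$-rank strata of the space of double covers of a fixed elliptic curve, and those of the bielliptic locus, are pure of the expected dimension. We replace their induction on the genus by one intersection in a projective space of branch divisors. This intersection is the same for ordinary and for supersingular elliptic curves.
\end{abstract}

\section{Introduction}

Throughout, $k$ denotes an algebraically closed field of odd characteristic $p$. The \emph{$p$-rank} $f_D$ of a projective nodal curve $D$ over $k$ is the stable rank of Frobenius on $H^1(D,\OO_D)$, that is, the rank of a high iterate. It agrees with $\dim_{\Fp}\Hom(\mu_p,\Jac(D))$. For a space $\M$ parametrizing curves or abelian varieties, $V_f(\M)$ is the closed locus where the $p$-rank is at most $f$.

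The dimension of $V_f(\M)$ is known for several classical moduli spaces. By work of Oort \cite{Oort} and Koblitz \cite{Koblitz}, every component of $V_f(\mathcal{A}_g)$ has codimension $g-f$. Faber and van der Geer \cite{FvdG} obtained the same codimension for stable curves, and Glass and Pries \cite{GP} for stable hyperelliptic curves. Both results on curves are proved by forcing a stratum to meet the boundary and applying induction there.

Fix an elliptic curve $E$ over $k$. Let $\B_{E,g}\subseteq\M_g$ be the locus of curves with a map of degree $2$ to $E$, and let $\B_g$ be the bielliptic locus, the union of the $\B_{E,g}$ over all $E$. Write $\Bb_{E,g}$ and $\Bb_g$ for their closures in $\Mb_g$. We call a locus \emph{pure of dimension $m$} if it is non-empty and all of its components have dimension $m$. Our aim is a new proof of the main theorem of Chang, Dragutinovi\'c, Groen, Lin, Pacheco-Tallaj and Singhal.

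\begin{theorem}[{\cite[Theorem 1.1]{CDGLPS}}]\label{thm:main}
Suppose that $g\geq 2$ and $p>2$.
\begin{enumerate}
\item If $f_E\leq f\leq g-1+f_E$, then $V_f(\Bb_{E,g})$ is pure of dimension $g-2+f-f_E$.
\item If $0\leq f\leq g$, then $V_f(\Bb_g)$ is pure of dimension $g-2+f$.
\end{enumerate}
\end{theorem}

The lower bounds on the dimensions come from purity of the $p$-rank, and the difficulty lies in the upper bounds. The proof in \cite{CDGLPS}, the only one we know of, obtains them by induction on $g$, using the theorem of Glass and Pries and the absence of complete curves in $\B_{E,g}$. For this purpose the authors construct a stack of twisted stable maps to $E\times B\Z/2\Z$, prove that it is smooth and irreducible, and study its map to $\Mb_g$ on every boundary divisor. When $E$ is supersingular, one of these divisors gives a bound that is too large by one. They overcome this with the Torelli morphism to a toroidal compactification of $\mathcal{A}_g$.

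We need none of these steps. A ramified double cover of $E$ has an equation $z^2=F$ with $F\in H^0(E,L^2)$, and the Hasse--Witt operator of its Prym variety makes sense for every $F$, however degenerate. The $p$-rank strata therefore extend to closed subsets of the projective space $|L^2|$. Let $\theta$ be a line bundle of order $2$ on $E$. If $F$ is the square of a section $G$ of $L\otimes\theta$, the stable rank of the operator is the number of distinct zeros of $G$. So the strata meet the variety of these squares in the expected codimension. Since the ambient space is a projective space, their own codimension is at least as large. The same argument works over $\Po$, and singular covers are then handled one component at a time.

Hasse--Witt matrices of degenerate equations have been used before. Koblitz \cite{Koblitz} uses them to show that a general hypersurface has invertible Hasse--Witt matrix. Glass and Pries \cite[Section 4]{GP} compute the Hasse--Witt determinant when two branch points collide, and Garton, Thunder and Weir \cite{GTW} use the Cartier operator of polynomials with square factors to count $a$-numbers in characteristic $3$. For $g=2$, our curve $z^2=G^2$ is the nodal curve with which the generic $p$-rank of $\Bb_{E,2}$ is found in \cite[Section 3.2]{CDGLPS}. What we add is the use of all the squares at once, as a test subvariety of $|L^2|$.

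\subsection{Structure of this paper}

Section~\ref{sec:moduli} recalls the stack of admissible covers of \cite{ACV}, which is also used in \cite{CDGLPS} and is our only input beyond standard facts. Section~\ref{sec:linear} contains the main argument. We deduce the two parts of Theorem~\ref{thm:main} in Sections~\ref{sec:dimension} and~\ref{sec:bielliptic}. An upper bound on a dimension by a negative number always means that the locus is empty.

\section{Moduli of double covers of genus one curves}\label{sec:moduli}

Fix $g\geq2$ and put $b=2g-2$. Let $\K$ be the stack of admissible $\Z/2\Z$-covers of stable $b$-pointed curves of genus $1$ that are branched at every marked point. A $k$-point of $\K$ consists of such a pointed curve $C$ and a nodal curve $D$ with an involution whose quotient is $C$. The nodes of $D$ are the points over the nodes of $C$, and $D\to C$ is branched at the marked points, possibly at some nodes, and nowhere else. The curve $D$ is connected of arithmetic genus $g$.

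\begin{theorem}[{\cite[Theorem 3.0.2, Corollary 3.0.5, Theorem 4.3.2]{ACV}}]\label{thm:ACV}
The stack $\K$ is a smooth proper Deligne--Mumford stack of pure dimension $b$, and the morphism $\tau\colon\K\to\Mb_{1,b}$ that records $C$ is quasi-finite.
\end{theorem}

Stabilizing $D$ defines a proper morphism $\Psi\colon\K\to\Mb_g$. Composing $\tau$ with $\Mb_{1,b}\to\Mb_{1,1}$ and the $j$-invariant defines a morphism $\K\to\Po$, and we write $\K_E$ for its fiber over $j(E)$. In this notation we also allow $E$ to be the nodal cubic $E_\infty$, which has $j$-invariant $\infty$ and $p$-rank $1$.

For a projective nodal curve $D$, not necessarily connected, put
\[\delta(D)=\dim H^1(D,\OO_D)-f_D.\]
Let $\widetilde D$ be the normalization. The kernel of the surjection $H^1(D,\OO_D)\to H^1(\widetilde D,\OO_{\widetilde D})$ is a quotient of $\bigoplus_{\text{nodes}}k$, on which Frobenius is bijective. Stable rank is additive in exact sequences, so
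\begin{equation}\label{eq:normalization}
\delta(D)=\delta(\widetilde D).
\end{equation}
In particular, stabilizing $D$ does not change its $p$-rank.

\subsection{The boundary of $\K_E$}

For $X$ equal to $\Po$ or to an elliptic curve, let $U_m(X)\subseteq X^m$ be the space of $m$ distinct ordered points. The group $\Aut^0(X)$ is $\mathrm{PGL}_2$ or the group of translations. It acts freely on $U_m(X)$ for $m\geq3$ or $m\geq1$, and the quotient $S_m(X)$ has dimension $m-3$ or $m-1$, respectively.

Let $D\to C$ be a point of $\K_E$, and suppose that $C$ has $\kappa$ nodes. Let $C_i$ be the components of the normalization of $C$. Let $m_i$ be the number of \emph{special points} of $C_i$, meaning marked points and preimages of nodes, so that $\sum m_i=b+2\kappa$. If $E$ is smooth, the $C_i$ are one copy of $E$ and $\kappa$ copies of $\Po$. If $E=E_\infty$, they are $\kappa\geq1$ copies of $\Po$. The pointed curves over $j(E)$ with the same dual graph as $C$ form the image of $S=\prod_i S_{m_i}(C_i)$ under the gluing morphism, and
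\begin{equation}\label{eq:strata}
\dim S=\begin{cases} b-1-\kappa&\text{if $E$ is smooth,}\\ b-\kappa&\text{if $E=E_\infty$.}\end{cases}
\end{equation}
Thus $\dim S\leq b-1$ in all cases. Only finitely many dual graphs occur.

\begin{lemma}\label{lem:image}
For smooth $E$ we have $\Psi(\K_E)=\Bb_{E,g}$, and every component of this locus has dimension $2g-3$. Likewise $\Psi(\K)=\Bb_g$, and every component of $\Bb_g$ has dimension $2g-2$.
\end{lemma}

\begin{proof}
Locally $\K_E$ is cut out in $\K$ by one equation, so its components have dimension at least $b-1$. By \eqref{eq:strata} and the quasi-finiteness of $\tau$, they have dimension exactly $b-1$, while the singular covers form a locus of dimension at most $b-2$. Hence the smooth covers are dense in $\K_E$. They map onto $\B_{E,g}$, and the fibers are finite because a smooth curve of genus $g$ has finitely many involutions. As $\Psi$ is proper, the first claim follows. The same reasoning applies to $\K$, in which the singular covers have dimension at most $b-1$.
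\end{proof}

\subsection{A cover of minimal $p$-rank}

The strata will be non-empty because of the following examples. The constructions are those of \cite[Section 3]{CDGLPS}.

\begin{lemma}\label{lem:nonempty}
For smooth $E$, there is a cover $D\to C$ in $\K_E$ with $f_D=f_E$.
\end{lemma}

\begin{proof}
Choose a supersingular elliptic curve $E'\colon z^2=x(x-1)(x-\lambda')$, and first let $g=2$. If $E\colon y^2=x(x-1)(x-\lambda)$ is ordinary, then $\lambda\neq\lambda'$. The normalization $D$ of $E\times_{\Po}E'$ is a double cover of $E$ branched at the two points with $x=\lambda'$, so it has genus $2$. It covers the non-isogenous curves $E$ and $E'$, so $\Jac(D)$ is isogenous to $E\times E'$ and $f_D=1$. If $E$ is supersingular, let $C$ be $E$ with a rational tail carrying both marked points. Let $D$ be the double cover of the tail branched at these points, with a copy of $E$ attached at each of the two points over the node. Then $f_D=0$ by \eqref{eq:normalization}.

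To raise the genus, glue $E'\to\Po$ to $D\to C$, identifying a ramification point of $E'$ with the point of $D$ over a marked point, and mark the other three branch points on $\Po$. Both $g$ and $\delta(D)$ increase by one, so $f_D$ is unchanged.
\end{proof}

\section{The $p$-rank stratification of $\Bb_{E,g}$}

\subsection{The strata in a linear system of branch divisors}\label{sec:linear}

Let $X$ be $\Po$ or an elliptic curve, and let $h\in\{0,1\}$ be its genus. Let $L$ be a line bundle of degree $n\geq1$ on $X$, and put
\[r=\dim H^1(X,L^{-1})=n+h-1.\]
Every section $F\in H^0(X,L^2)$ defines a $p$-linear map
\[\phi_F\colon L^{-1}\to L^{-1},\qquad u\mapsto F^{(p-1)/2}u^p.\]
Let $\sigma(F)$ be the stable rank of $\phi_F$ on $H^1(X,L^{-1})$. In a fixed basis, $\phi_F$ has a matrix $A$ whose entries are forms of degree $(p-1)/2$ in $F$, and $\sigma(F)$ is the rank of $AA^{(p)}\cdots A^{(p^{r-1})}$. Therefore
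\[Z_s=\{\Div(F) : F\neq0,\ \sigma(F)\leq s\}\]
is a closed subset of $|L^2|\cong\mathbb{P}^{2n-h}$.

A smooth double cover $D\to X$ with $2n$ branch points has an equation $z^2=F$ for some such pair $(L,F)$, with $\Div(F)$ its branch divisor. The direct image of $\OO_D$ is $\OO_X\oplus L^{-1}z$, and $(uz)^p=\phi_F(u)z$. Hence
\begin{equation}\label{eq:prym}
\delta(D)-\delta(X)=r-\sigma(F).
\end{equation}

Let $\theta=\OO(-1)$ if $h=0$, and let $\theta$ be a line bundle of exact order $2$ if $h=1$. In both cases
\[H^0(X,\theta)=H^1(X,\theta)=0,\qquad \deg(L\otimes\theta)=r,\]
and we can fix a non-zero section $v\in H^0(X,\theta^{-2})$. If $h=1$, then $v$ has no zeros.

\begin{lemma}\label{lem:squares}
For every non-zero $G\in H^0(X,L\otimes\theta)$, we have
\[\sigma(vG^2)=\#\{x\in X : G(x)=0,\ v(x)\neq0\}.\]
\end{lemma}

\begin{proof}
Let $\Gamma=\Div(G)$, and consider the exact sequence
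\[0\longrightarrow L^{-1}\xrightarrow{\ G\ }\theta\longrightarrow\theta|_\Gamma\longrightarrow0.\]
The $p$-linear endomorphism $\phi_v(u)=v^{(p-1)/2}u^p$ of $\theta$ satisfies $\phi_v(Gu)=G\,\phi_{vG^2}(u)$, so it acts on the whole sequence. Since $\theta$ has no cohomology, the connecting map is an isomorphism $H^0(\theta|_\Gamma)\cong H^1(X,L^{-1})$, and it carries $\phi_v$ to $\phi_{vG^2}$.

A point $x$ of multiplicity $a$ in $\Gamma$ contributes to $H^0(\theta|_\Gamma)$ a summand $k[t]/(t^a)$, on which $\phi_v$ is $u\mapsto v(t)^{(p-1)/2}u^p$. This map is nilpotent on the ideal $(t)$. On the quotient $k$ it is bijective if $v(x)\neq0$, and zero otherwise.
\end{proof}

\begin{proposition}\label{prop:key}
For $0\leq s\leq r$, every component of $Z_s$ has codimension at least $r-s$ in $|L^2|$.
\end{proposition}

\begin{proof}
Let $Y$ be the image of the injective morphism
\[|L\otimes\theta|\longrightarrow|L^2|,\qquad \Gamma\mapsto\Div(v)+2\Gamma.\]
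It is closed and irreducible of dimension $r-h$. By Lemma~\ref{lem:squares}, $Y\cap Z_s$ corresponds to the divisors $\Gamma\in|L\otimes\theta|$ that have at most $s$ distinct points outside $\Div(v)$. If $h=0$, these form a set of dimension at most $s$. If $h=1$, they are the divisors $a_1[x_1]+\dots+a_l[x_l]$ of degree $r$, with $1\leq l\leq s$ and all $a_i\geq1$, for which the sum $\sum a_ix_i$ in the group $X$ has a prescribed value. Given the $a_i$ and $x_2,\dots,x_l$, there are finitely many choices of $x_1$. So in both cases
\[\dim(Y\cap Z_s)\leq s-h,\]
where we give the empty set dimension $-1$.

Let $W$ be a component of $Z_s$. By the projective dimension theorem \cite[Theorem I.7.2]{Hartshorne}, if $\dim Y-\codim W\geq0$, then $Y\cap W$ is non-empty and has at least that dimension. The inequality $\dim Y-\codim W\leq\dim(Y\cap W)$ thus holds in every case. It gives $r-h-\codim W\leq s-h$.
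\end{proof}

We restate this in terms of the configuration spaces of Section~\ref{sec:moduli}.

\begin{corollary}\label{cor:config}
Let $d\geq0$. Consider the configurations in $S_m(X)$ that contain the branch locus of some smooth ramified double cover $D\to X$ with $\delta(D)-\delta(X)=d$. Their closure has codimension at least $d$ in $S_m(X)$.
\end{corollary}

\begin{proof}
We may fix which $2n\geq2$ of the $m$ points are the branch points. Fix also one line bundle $L$ of degree $n$. If $h=0$, the branch divisor lies in $Z_{r-d}\subseteq|L^2|$ by \eqref{eq:prym}. If $h=1$, it lies in a translate of $Z_{r-d}$, because translations act transitively on $\Pic^n(X)$. By Proposition~\ref{prop:key}, the branch divisors lie in a closed subset of $\Sym^{2n}X$ of dimension at most $h+(2n-h-d)=2n-d$. So the closure of our set of configurations in $U_m(X)$ has codimension at least $d$. This closure is invariant under the free action of $\Aut^0(X)$, so its codimension is unchanged in the quotient.
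\end{proof}

\subsection{The dimensions of the $p$-rank strata of $\Bb_{E,g}$}\label{sec:dimension}

Let $D\to C$ be a point of $\K_E$. The normalization of $D$ is a disjoint union of smooth, possibly disconnected, double covers $D_i\to C_i$, branched only at special points. Put $d_i=\delta(D_i)-\delta(C_i)$. We have $d_i\geq0$, since $H^1(C_i,\OO_{C_i})$ is a Frobenius-stable summand of $H^1(D_i,\OO_{D_i})$. From \eqref{eq:normalization} and $\sum\delta(C_i)=1-f_E$ we get
\begin{equation}\label{eq:sum}
\sum_i d_i=g-1+f_E-f_D.
\end{equation}
In particular, $f_D\leq g-1+f_E$.

\begin{proposition}\label{prop:upper}
Let $E$ be an elliptic curve or $E_\infty$. Then $\dim V_f(\K_E)\leq g-2+f-f_E$ for all $f$.
\end{proposition}

\begin{proof}
Divide the covers in $V_f(\K_E)$ into finitely many classes, according to the dual graph of $C$, the integers $d_i$, and the set of $i$ for which $D_i\to C_i$ is ramified. Fix one class. By \eqref{eq:sum},
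\[b-1-\sum d_i=g-2+f_D-f_E\leq g-2+f-f_E.\]
Since $\tau$ is quasi-finite, it suffices to show that the points of $S=\prod S_{m_i}(C_i)$ arising from this class lie in a closed subset of dimension at most $b-1-\sum d_i$.

If $D_i\to C_i$ is ramified, Corollary~\ref{cor:config} confines the $i$th coordinate to a closed subset of codimension at least $d_i$. If every unramified $D_i\to C_i$ has $d_i=0$, we are done, because $\dim S\leq b-1$.

An unramified double cover of $\Po$ is split, and a connected unramified cover of an elliptic curve is isogenous to it. Both have $d_i=0$. The only remaining possibility is that $C_i\cong E$ is supersingular and $D_i=E\sqcup E$ for one index $i$. Then $d_i=1$, so the ramified covers give codimension at least $\sum_l d_l-1$ in $S$. But no marked point lies on $C_i$, so $C$ is singular, and $\dim S\leq b-2$ by \eqref{eq:strata}. The required bound follows again.
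\end{proof}

For the lower bound we use purity of the $p$-rank; see \cite[1.6]{Oort} and \cite[Lemma 2.1]{FvdG}. For completeness we include a proof by Artin--Schreier equations. This method is known; see \cite{LV} and the work of Deligne, Vasiu and Zink discussed there.

\begin{lemma}\label{lem:purity}
Let $T$ be an irreducible variety carrying a family of stable curves of genus $g$, all of $p$-rank at most $f_0$. For $f\leq f_0$, every component of $V_f(T)$ has codimension at most $f_0-f$.
\end{lemma}

\begin{proof}
Let $e\leq f_0$ be the generic $p$-rank. We may assume that $f<e$. It suffices to show that every component $T'$ of $V_{e-1}(T)$ has codimension $1$, since each component of $V_f(T)$ is a component of some $V_f(T')$, and we can repeat the argument on $T'$.

We may assume that $T$ is affine and that the bundle with fibers $H^1(D_t,\OO_{D_t})$ is trivial, with Frobenius $x\mapsto Ax^{(p)}$. The equations $x=Ax^{(p)}$ define an affine \'etale group scheme $P$ over $T$, whose fiber at $t$ is an $\Fp$-vector space of dimension $f_{D_t}$. The zero section of $P$ is open and closed. So the linearly independent $e$-tuples form an open and closed, hence affine, subscheme $I$ of the $e$-fold fiber power of $P$. Now $I$ is a $\GL_e(\Fp)$-torsor over $T-V_{e-1}(T)$, so this open set is the quotient of an affine scheme by a finite group, and is affine. Every component of the complement of a dense affine open set has codimension $1$ \cite[21.12.7]{EGA}.
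\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Lemma~\ref{lem:image}, $V_f(\Bb_{E,g})=\Psi(V_f(\K_E))$. This locus is non-empty by Lemma~\ref{lem:nonempty}, and it has dimension at most $g-2+f-f_E$ by Proposition~\ref{prop:upper}. Apply Lemma~\ref{lem:purity}, with $f_0=g-1+f_E$, to the components of an \'etale atlas of $\Bb_{E,g}$. These have dimension $2g-3$, so every component of $V_f(\Bb_{E,g})$ has dimension at least
\[2g-3-(g-1+f_E-f)=g-2+f-f_E.\qedhere\]
\end{proof}

\begin{remark}
It matters that $\theta$ is non-trivial on $E$. With $\OO_E$ in its place, the long exact sequence in Lemma~\ref{lem:squares} would give $\sigma(G^2)=\#\{x : G(x)=0\}-1+f_E$. For supersingular $E$, the resulting bound in Proposition~\ref{prop:key} would be too weak by one.
\end{remark}

\subsection{The $p$-rank stratification of the bielliptic locus}\label{sec:bielliptic}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
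By Lemma~\ref{lem:image}, $V_f(\Bb_g)=\Psi(V_f(\K))$. This locus is non-empty by Lemma~\ref{lem:nonempty}, applied to a supersingular $E$. The fibers of $V_f(\K)\to\Po$ are the loci $V_f(\K_E)$. By Proposition~\ref{prop:upper}, they have dimension at most $g-2+f$ over the finitely many supersingular $j$-invariants, and at most $g-3+f$ over all other points, including $\infty$. Hence $\dim V_f(\Bb_g)\leq g-2+f$. Finally, Lemma~\ref{lem:purity} with $f_0=g$ shows that every component of $V_f(\Bb_g)$ has dimension at least $2g-2-(g-f)=g-2+f$.
\end{proof}

\end{document}
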